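# Goldstone Gauginos in a Stable Vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Goldstone Gaugino mechanism removes the adjoint tachyon of Dirac gaugino models at second order in the supersymmetry-breaking $D$-term. We show that with ordinary chiral messengers a negative one-loop mass squared always returns at fourth order, and that the vacuum is at best metastable. We then construct a renormalizable $U(4)$ gauge theory with neither defect, in which some of the messengers are massive vector multiplets. We find all of its classical ground states and compute the one-loop potential on them to all orders in $D$. For an explicit range of parameters, we prove that the global minimum of this potential is the Goldstone manifold. A small kinetic mixing then selects the point that preserves the Standard Model and gives every adjoint scalar a positive mass squared. The Dirac mass is unsuppressed.

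## I. Introduction

LHC limits on colored superpartners have made it hard for supersymmetry to explain the weak scale, in part because a heavy Majorana gluino feeds into the scalar masses through large logarithms. Dirac gauginos [1] avoid this. When their masses come from a hidden $D$-term, their corrections to scalar masses are finite, or supersoft [2]. They also reduce squark production rates and relax flavor constraints [3].

The obstacle has been the scalar partner of the new adjoint fermion. The messenger loop that generates the Dirac mass $m_D$ normally gives this scalar a negative mass squared of order $16\pi^2m_D^2$. One can cancel it by adjusting messenger couplings and mixings [4–6], or give up supersoftness [7].

Alves, Galloway, McCullough and Weiner found a solution based on symmetry [8]. If the adjoint is a Goldstone superfield of an anomalous symmetry, the Dirac mass survives while the $O(D^2)$ tachyon cancels. In Ref. [9] they proposed two ultraviolet completions, one strongly coupled and one perturbative. A five-dimensional version appeared in Ref. [10].

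That cancellation concerns one order in $D$ near one point in field space. It does not show that a model has a stable vacuum. In this paper we treat all orders in $D$ and the whole moduli space. We first show that chiral messengers cannot give stability in this sense, and that each completion of Ref. [9] has an unstable direction in its minimal form (Sec. II). We then give a model that is stable (Sec. III). To our knowledge it is the first Goldstone Gaugino model whose vacuum is a global minimum, and the first whose one-loop adjoint masses are positive to all orders in $D$. We discuss its costs and the limits of the analysis in Sec. IV and conclude in Sec. V. The proofs for the model are in the appendices.

Several ingredients are known. Supersymmetry breaking by a rank condition is familiar from Ref. [11], and $U(N)$ SQCD with a Fayet–Iliopoulos (FI) term was studied, for example, in Ref. [12]. Gauge messengers have a long history in $F$-term mediation [13]. Our metastability statement is a $D$-term analogue of the theorem of Komargodski and Shih for Majorana masses [14], which can also be evaded with extra gauge interactions [15].

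## II. Goldstone Gauginos Beyond Leading Order

Let $A=(s+i\pi)/\sqrt2$ be the adjoint scalar and $W'_\alpha$ the field strength of the hidden $U(1)'$. The classic supersoft operator $W'W^aA^a$ gives the Dirac mass and contributes $4m_D^2$ to $m_s^2$. The lemon-twist operator $W'W'A^aA^a$ gives the tachyon. In the mechanism of Ref. [8] the messenger mass matrix is $mU$, with

$$U=\exp(\sqrt2A^aT^a/f_\pi)\in SL(F,\mathbb C). \tag{2.1}$$

Here $\mathrm{Tr}\,T^aT^b=\delta^{ab}/2$, and $f_\pi$ is defined so that $A$ is canonical. The threshold correction to the $U(1)'$ coupling depends only on $\det U=1$, so lemon-twist is absent.

To go further we need the full one-loop potential. In Landau gauge and the $\overline{\rm DR}'$ scheme [16], a particle of mass squared $x$ contributes a multiple of

$$h(x)=\frac{x^2}{32\pi^2}\Big(\ln\frac{x}{\mu_R^2}-\frac32\Big).$$

The multiple is $1$ for a complex scalar, $-2$ for a Dirac fermion and $3$ for a complex vector. A messenger pair with scalar masses squared $m^2\pm D$ therefore gives

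$$\Phi(m^2)\equiv h(m^2+D)+h(m^2-D)-2h(m^2)=\frac{D^2}{32\pi^2}\Big[2\ln\frac{m^2}{\mu_R^2}-\phi\Big(\frac{D^2}{m^4}\Big)\Big], \tag{2.2}$$

$$\phi(x)=\sum_{k\ge1}c_kx^k,\qquad c_k=\frac1{k(k+1)(2k+1)}. \tag{2.3}$$

The series converges for $0\le x\le1$, with $\phi(1)=3-4\ln2$ and $\phi'(1)=2\ln2-1$. The mechanism cancels the logarithm in Eq. (2.2) but leaves $\phi$.

### A. Chiral messengers

Consider any set of chiral messengers with canonical kinetic terms and square mass matrices $\mathcal M$ that are holomorphic in the moduli. Suppose they feel supersymmetry breaking only through the splittings $\pm D$. Sectors with different $U(1)'$ charges add, so it suffices to treat one. Let $z$ be a complex adjoint direction. A Dirac mass at $z=0$ requires $\partial_z\mathcal M\neq0$ there, which has two consequences.

**The one-loop potential has a tachyon.** With $\mathcal N=\mathcal M^{-1}$,

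$$V_1=\text{const}+\frac{D^2}{32\pi^2}\Big[2\ln|\det\mathcal M|^2-\sum_kc_kD^{2k}\,\mathrm{Tr}(\mathcal N\mathcal N^\dagger)^{2k}\Big]. \tag{2.4}$$

The logarithm is harmonic in $z$. Each trace is a power of a Schatten norm, hence a convex function of the holomorphic matrix $\mathcal N$, hence subharmonic. The first trace is strictly so:

$$\partial_z\partial_{\bar z}\mathrm{Tr}(\mathcal N\mathcal N^\dagger)^2=2\|\mathcal N'\mathcal N^\dagger\|^2+2\|\mathcal N^\dagger\mathcal N'\|^2>0,$$

where $\|\cdot\|$ is the Frobenius norm. Thus $\partial_z\partial_{\bar z}V_1<0$, and the two real masses squared have a negative sum.

For one messenger pair, Eq. (2.2) reproduces the all-orders non-holomorphic mass in Eq. (15) of Ref. [17]. The argument above fixes the sign for every $\mathcal M$.

The classic operator, formally a two-loop effect, can outweigh this term. For $n$ Goldstone messenger pairs and Standard Model coupling $g$,

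$$m_s^2=4m_D^2\Big[1-\frac{8\pi^2}{3ng^2}\frac{D^2}{m^4}+\dots\Big], \tag{2.5}$$

so local stability requires $D/m^2\lesssim0.2\,g\sqrt n$.

**The vacuum is not the ground state.** The moduli space contains the line $U=e^{zT}$, $z\in\mathbb C$, for a Cartan generator $T$. If no messenger were tachyonic on this line, the entire function $\mathcal M^{-1}(z)$ would be bounded by $|D|^{-1/2}$. It would then be constant by Liouville's theorem, a contradiction. So some point that is classically degenerate with our vacuum has a tachyonic messenger, and states of lower energy exist. This holds however small $D$ is.

### B. The existing completions

The perturbative model of Ref. [9] has a singlet modulus $\alpha$ and two sets of messengers with masses $m\alpha^{\pm1}$. Its potential is

$$V_1=F\big[\Phi(m^2\alpha^2)+\Phi(m^2\alpha^{-2})\big]=\text{const}-\frac{FD^4}{96\pi^2m^4}\cosh(4\ln\alpha)-\dots \tag{2.6}$$

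The tadpoles cancel at $\alpha=1$, as noted there, but this point is a maximum. The singlet has no Standard Model gaugino partner, so there is no $4m_D^2$ to rescue it.

The strongly coupled model has the smooth moduli space $\det M-B\bar B=\Lambda^{2N}$ and a $D$-term for baryon number. For any Kähler potential $K$, the potential at first order in $D$ is

$$V=D\,k^i\partial_iK,\qquad k=N(B\partial_B-\bar B\partial_{\bar B}).$$

Since $\partial_{\bar\jmath}V=DK_{i\bar\jmath}k^i$, the only stationary points have $B=\bar B=0$. There the baryon masses squared are $\pm ND$. The minimum at $B\sim\Lambda$ anticipated in Ref. [9] therefore does not exist at this order.

A common squark mass squared of order $D$ would change this, but it gives $m_s^2\sim D\gg m_D^2$. The other remedy suggested there, a non-renormalizable baryon mass, remains possible, although its $O(D^4)$ potential is not calculable.

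## III. A Gauge Messenger Model

### A. Warm-up: SUSY QCD with $F=N-1$

Take a hidden $U(N)$ gauge theory with $N=F+1$ and an FI term $\xi>0$. The quarks $Q$ and $\bar Q$ are $N\times F$ and $F\times N$ matrices. The $D$-term potential is

$$V_D=\frac{g_h^2}{4}\mathrm{Tr}X_0^2+\frac{g_1^2}{4N}(\mathrm{Tr}X-N\xi)^2,\qquad X=QQ^\dagger-\bar Q^\dagger\bar Q, \tag{3.1}$$

where $X_0$ is the traceless part of $X$. Because $Q$ has rank less than $N$, supersymmetry is broken. The $U(1)'$ acting on the last color survives, with

$$D=\frac{e^2\xi}{2},\qquad \frac1{e^2}=\frac{F}{Ng_h^2}+\frac1{Ng_1^2}. \tag{3.2}$$

There are no baryons to run away.

The messengers are now the massive vector multiplets that connect the last color to the others. Appendix B shows that their bosons have mass squared $m_V^2$ and their fermions $m_V^2\pm D$, where

$$m_{V,i}^4=D^2+g_h^4M_i^2 \tag{3.3}$$

and $M_i$ are the singular values of $\bar QQ$. They are never tachyonic, and each contributes $-2\Phi(m_V^2)$ to the potential. It is convenient to write

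$$-2\Phi(m_V^2)=-\frac{D^2}{16\pi^2}\Big[\ln\frac{g_h^4M^2}{\mu_R^4}+\chi\Big(\frac{D^2}{g_h^4M^2}\Big)\Big],\qquad \chi(r)=\ln(1+r)-\phi\Big(\frac r{1+r}\Big). \tag{3.4}$$

Since $\chi=\frac56r+\dots$, this potential also favors light messengers, and this simple model is still unstable. However, a vector mass receives contributions from every Higgs field. It can be bounded below on the whole moduli space, which Liouville's theorem forbade for chiral messengers. We now arrange this.

### B. Fields and superpotential

The matter content is as follows.

| | $U(N)$ | $SU(F)_L$ | $SU(F)_R$ | $U(1)_R$ |
|---|---|---|---|---|
| $Q$ | $N$ | $\bar F$ | $1$ | $0$ |
| $\bar Q$ | $\bar N$ | $1$ | $F$ | $0$ |
| $P$ | $N$ | $\bar F$ | $1$ | $2$ |
| $\bar P$ | $\bar N$ | $F$ | $1$ | $0$ |
| $\Sigma$ | $1$ | $F$ | $\bar F$ | $0$ |
| $Y$ | $1$ | $F$ | $\bar F$ | $2$ |
| $S$ | $1$ | $1$ | $1$ | $2$ |

All kinetic terms are canonical, and $X$ now includes $PP^\dagger-\bar P^\dagger\bar P$. The superpotential is

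$$W=\mathrm{Tr}\big[(\mu\bar P-\lambda\Sigma\bar Q)P\big]+\mathrm{Tr}\big[Y(\kappa\bar QQ-\kappa'\,\mathrm{adj}\,\Sigma)\big]+\eta S\big(\mathrm{Tr}\bar PQ-Fv^2\big), \tag{3.5}$$

where $\mathrm{adj}\,\Sigma=\det\Sigma\cdot\Sigma^{-1}$. For $F=3$, the case needed for gluinos, this is the most general renormalizable superpotential allowed by the symmetries. We take all parameters real and positive and keep $F\ge2$ general.

The Standard Model group is embedded in the diagonal $SU(F)_V$. The gauged fields are vector-like, so there are no gauge anomalies.

Define

$$f^F=\frac{\mu\kappa v^2}{\lambda\kappa'},\qquad U=\frac\Sigma f,\qquad \zeta=\frac{\lambda f}\mu,\qquad w=g_h^2v^2 .$$

The $F$-terms vanish when $P=Y=S=0$ and

$$\mu\bar P=\lambda\Sigma\bar Q,\qquad \bar PQ=v^2\mathbf 1,\qquad \bar QQ=\frac{v^2}{\zeta}U^{-1},\qquad \det U=1. \tag{3.6}$$

Let $e^{t_i}$ be the eigenvalues of $U^\dagger U$, so that $\sum_it_i=0$. For each $i$ there is one chiral and one vector messenger, with

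$$m_{\chi,i}^2=\mu^2(1+\zeta^2e^{t_i}),\qquad m_{V,i}^4=D^2+w^2(1+\zeta^{-2}e^{-t_i}). \tag{3.7}$$

Both masses are bounded below. Yet the combination that enters the gauge kinetic terms,

$$\frac{m_{\chi,i}^2}{m_{V,i}^4-D^2}=\frac{\lambda^2f^2}{w^2}\,e^{t_i}, \tag{3.8}$$

behaves exactly like the mass squared of a single Goldstone messenger.

### C. The vacuum

We now state the main result. Suppose that

$$w^2+D^2\le\mu^4,\qquad \lambda^2f^2\ge(3F-1)\mu^2. \tag{3.9}$$

**1. Classical ground states.** The classical potential obeys $V\ge D^2/e^2$ on all of field space. Up to hidden gauge transformations, the configurations that attain this bound form one copy of $SL(F,\mathbb C)$, labelled by $U$. All $F$-terms vanish on it, $U(1)_R$ is unbroken, and all other scalars are massive or eaten.

**2. One-loop potential.** On this space, to all orders in $D$,

$$V_1=\text{const}+\frac{D^2}{32\pi^2}\sum_iG(q_i),\qquad q_i=\frac1{1+\zeta^2e^{t_i}}, \tag{3.10}$$

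$$G(q)=-\phi\Big(\frac{D^2q^2}{\mu^4}\Big)-2\chi\Big(\frac{D^2(1-q)}{w^2}\Big). \tag{3.11}$$

There is no $O(D^2)$ term, so lemon-twist is absent. The global minimum of $V_1$ is attained precisely on the Goldstone manifold $U\in SU(F)$. With $q_0=1/(1+\zeta^2)$, the real scalars there have

$$m_s^2\big|_{\rm 1\text{-}loop}\ \ge\ \frac56\,\frac{q_0}{16\pi^2f_\pi^2}\,\frac{D^4}{w^2+D^2}\ >\ 0. \tag{3.12}$$

**3. Alignment.** Replace the kinetic term $|\bar P|^2$ by $|\bar P-\epsilon\bar Q|^2$, which preserves $SU(F)_V$. For all sufficiently small $\epsilon>0$, statement 1 still holds and lemon-twist is still absent. The point $U=\mathbf 1$ is then the unique global minimum of $V_1$, and all $2(F^2-1)$ real adjoint scalars have positive one-loop mass squared.

Statement 1 is proved in Appendix A, statement 2 in Appendices B and C, and statement 3 in Appendix D.

No relation among the couplings is tuned. For example, with $F=3$, $\zeta=3$ and $w=\mu^2/2$, the result holds for every $0<D\le\frac{\sqrt3}2\mu^2$. If only local stability is wanted, the second condition in Eq. (3.9) can be weakened to $\zeta^2\ge3/2$.

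Gauging the Standard Model adds non-negative $D$-terms to the classical potential. These restrict $U$ to a subset that contains $\mathbf 1$. The Standard Model vector multiplets are neutral under $U(1)'$, so $V_1$ is unchanged on that subset. The point $U=\mathbf 1$ thus remains the global minimum, and there the Standard Model group is unbroken, mixed with the hidden $SU(F)\subset U(N)$.

### D. The Dirac mass

Take $U$ diagonal and turn on an auxiliary field $D^a$ along a Cartan generator of the unbroken Standard Model group. The splitting in the $i$th sector becomes $D_i=D+gD^aT^a_{ii}$. By Eqs. (2.2), (3.4) and (3.8), the messenger contribution at second order in the $D_i$ is

$$\frac1{16\pi^2}\sum_iD_i^2\,(t_i+\text{const}).$$

The $D^2$ term is constant because $\sum_it_i=0$. The cross term is $\sqrt2\,m_DD^a(A+A^\dagger)^a$, which is the scalar component of the classic operator, with

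$$m_D=\frac{gD}{16\pi^2f_\pi} \tag{3.13}$$

at leading order in $D$.

This agrees with the anomaly. The $SU(F)_L^2U(1)'$ coefficient from $Q$, $P$ and $\bar P$ is $1+1-1=1$, and the $SU(F)_R^2U(1)'$ coefficient from $\bar Q$ is $-1$. These are the values for one ordinary messenger pair, so stability costs nothing in $m_D$.

## IV. Implications and Discussion

### A. Higher orders and naturalness

Our statements have the usual perturbative meaning: we minimize the classical potential globally and then minimize $V_1$ over its ground states. They are exact in $D$, but not in the couplings.

Since $V_1$ starts at $O(D^4)$, one should ask about $O(D^2)$ terms from higher loops. Above the scale $m_D$ these are fixed by the holomorphic kinetic matrix $\tau$ of the unbroken abelian fields, through $V\propto(\mathrm{Re}\,\tau)^{-1}_{00}$, where $0$ labels $U(1)'$. The entry $\tau_{00}$ is one-loop exact and independent of $U$. For a positive matrix,

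$$(\mathrm{Re}\,\tau)^{-1}_{00}\ge1/\mathrm{Re}\,\tau_{00},$$

with equality when the kinetic mixing vanishes, as it does at $U=\mathbf 1$. This contribution, which contains the familiar $4m_D^2$, therefore favors the same vacuum.

For $\epsilon=0$ the Goldstone manifold is lifted only by Standard Model loops. The supersoft contribution to $m_\pi^2$ is positive [2]. We have not computed the competing two-loop $O(D^4)$ term, so we do not claim global alignment at $\epsilon=0$. That term is parametrically subleading when $\epsilon\gg g^2/16\pi^2$.

The parameter $\epsilon$ breaks the chiral symmetry only in the Kähler potential. This is an assumption, but it is radiatively stable because $W$ is not renormalized. It also shows that the cancellation of lemon-twist needs only a symmetry of the superpotential.

We have neglected hidden-sector instantons, which are of order $e^{-8\pi^2/g_h^2}$. We have also left the squarks, sleptons and Higgs fields out of the minimization.

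### B. UV physics and unification

All three gauginos obtain Dirac masses from two decoupled copies of the $F=3$ model. One copy contains color. The other contains $SU(2)\times U(1)_Y\subset SU(3)$, the embedding used in Ref. [9]. The potentials add, and our result covers every component of both octets. As in Ref. [9], the extra doublet fermions need masses from another source.

The model does not improve unification. Each copy adds $4F+2=14$ flavors above the messenger scale, compared with $11$ in the perturbative model of Ref. [9]. Also, the gauge couplings match as $1/g^2=1/g_0^2+1/g_h^2$, where $g_0$ is the coupling above that scale.

For $\alpha_3^{-1}\approx12$ and $\alpha_h^{-1}\approx4$, the one-loop Landau pole of color lies about two decades above the messengers. The theory is then perturbative up to the unification scale only for messengers near $10^{15}$ GeV. Our statements do not apply to field values beyond such a cutoff.

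Finally, $\xi$ is an input, and we work in global supersymmetry. A constant FI term is strongly constrained in supergravity [18], so a dynamical origin for it would be desirable.

### C. Basic phenomenology

At lowest order in $D$ and $\epsilon$, the new contributions to the adjoint masses are

$$\delta m_s^2=\frac{D^4q_0(1-q_0)}{48\pi^2f_\pi^2}\Big[\frac{5(1-2q_0)}{w^2}-\frac{q_0(2-3q_0)}{\mu^4}\Big], \tag{4.1}$$

$$\delta m_\pi^2=\frac{\epsilon\zeta q_0D^4}{96\pi^2f_\pi^2}\Big[\frac{5(1-q_0)}{w^2}+\frac{q_0^2}{\mu^4}\Big]. \tag{4.2}$$

For $D/w\ll g/4\pi$ both are small compared with $m_D^2$, and the Standard Model superpartners and sgluons have the supersoft spectrum described in Ref. [9]. The gain in this regime is that the vacuum is no longer metastable.

At larger $D$ the sgluons become heavier, where in Eq. (2.5) they became tachyonic. Two-loop $O(D^4)$ sfermion masses [19] then matter as well, and they have not been computed for this model.

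## V. Conclusions

A Goldstone symmetry removes the leading adjoint tachyon, but it does not by itself give a stable vacuum. With chiral messengers a negative one-loop mass squared returns at $O(D^4)$, and a state of lower energy always exists.

Gauge messengers remove both obstructions. In the model of Eq. (3.5) the messenger masses are bounded below on the entire moduli space, while the anomaly that sets the Dirac mass is unchanged. Through one loop and to all orders in $D$, the theory has a supersymmetry-breaking ground state with an unbroken $R$-symmetry, Dirac gauginos and no tachyons. It remains open whether this can be done with less charged matter and a dynamical $D$-term.

## Appendix A: Absence of Lower Vacua – The Classical Potential

Define the matrix of auxiliary fields, and a norm on Hermitian matrices, by

$$\mathcal D=\frac{g_h^2}2X_0+\frac{g_1^2}2\Big(\frac{\mathrm{Tr}X}N-\xi\Big),\qquad \|Z\|_g^2=\frac{\mathrm{Tr}Z_0^2}{g_h^2}+\frac{(\mathrm{Tr}Z)^2}{Ng_1^2}.$$

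Then $V_D=\|\mathcal D\|_g^2$.

Since $N>F$, every configuration admits a unit vector $n$ with $n^\dagger Q=0$. Put $E=nn^\dagger$. Then $\|E\|_g^2=1/e^2$, and twice the inner product of $\mathcal D$ with $E$ is $n^\dagger Xn-\xi$. Using $D=e^2\xi/2$,

$$V_D=\frac{D^2}{e^2}+\|\mathcal D+DE\|_g^2-D\big(|n^\dagger P|^2-|\bar Qn|^2-|\bar Pn|^2\big).$$

The $F$-term of $\bar P$ obeys $\|\mu P+\eta SQ\|^2\ge\mu^2|n^\dagger P|^2$. Hence

$$V\ge\frac{D^2}{e^2}+\|\mathcal D+DE\|_g^2+(\mu^2-D)|n^\dagger P|^2+D\big(|\bar Qn|^2+|\bar Pn|^2\big). \tag{A.1}$$

Equation (3.9) implies $D<\mu^2$, so $V\ge D^2/e^2$. Equality holds exactly when all $F$-terms vanish, $\mathcal D=-DE$, and $n^\dagger P=\bar Qn=\bar Pn=0$.

**$F$-terms.** The equations for $P$ and $Y$ give $\bar PQ=(\lambda\kappa'/\mu\kappa)\det\Sigma\cdot\mathbf 1$. The equation for $S$ then gives Eq. (3.6). In particular $Q$ has rank $F$.

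The equations for $\bar P$ and $\bar Q$ give $P=-\eta SQ/\mu$ and $Y=-\lambda\eta S\Sigma/\kappa\mu$. Contracting the equation for $\Sigma$ with $\Sigma$,

$$0=-\lambda\,\mathrm{Tr}(\Sigma\bar QP)-(F-1)\kappa'\,\mathrm{Tr}(Y\mathrm{adj}\,\Sigma)=F^2\eta v^2S .$$

So $S=P=Y=0$.

The same linear equations show that the $2F^2+1$ fields with $R=2$ that are neutral under $U(1)'$ have a mass matrix of full rank. Of the $4F^2$ neutral fields with $R=0$, $2F^2+1$ pair with them and $F^2$ are eaten. This leaves the $F^2-1$ moduli.

**$D$-terms.** Rotate $n$ to the last color and drop the vanishing row and columns. Stack the antiquarks into the $2F\times F$ matrix $\bar\Psi=\binom{\bar P}{\bar Q}$. The condition $\mathcal D=-DE$ becomes

$$QQ^\dagger-\bar\Psi^\dagger\bar\Psi=\delta\cdot\mathbf 1,\qquad \delta=2D/g_h^2. \tag{A.2}$$

By Eq. (3.6), the matrix

$$\mathcal A\equiv(\bar\Psi Q)^\dagger\bar\Psi Q=v^4\big[1+\zeta^{-2}(UU^\dagger)^{-1}\big] \tag{A.3}$$

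is fixed by $U$. With $H=Q^\dagger Q$, Eq. (A.2) reads $H^2-\delta H=\mathcal A$. Its only positive solution is $H=\delta/2+(\delta^2/4+\mathcal A)^{1/2}$. So each $U\in SL(F,\mathbb C)$ determines exactly one gauge orbit of ground states. The charged scalars are massive or eaten, as we show next.

## Appendix B: Absence of Tachyonic Messengers – The Spectrum

Supersymmetry breaking enters the mass matrices only through $\mathcal D=-DE$. Multiplets neutral under $E$ are therefore degenerate and drop out of $V_1$.

Diagonalize $\mathcal A$, with eigenvalues $M_i^2$. Then $Q=\mathrm{diag}(x_i)$, and $\bar\Psi$ has orthogonal columns of length $\bar x_i$, where

$$g_h^2(x_i^2-\bar x_i^2)=2D,\qquad x_i\bar x_i=M_i. \tag{B.1}$$

The charged matter fields are the last rows of $Q$ and $P$ and the last column of $\bar\Psi$.

**Chiral messengers.** The superpotential couples the last row of $P$ to the last column of $\bar\Psi$ through the $F\times2F$ matrix $\mathcal M=(\mu,\,-\lambda\Sigma)$. By Eq. (3.6), the kernel of $\mathcal M$ is spanned by the first $F$ columns of $\bar\Psi$.

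The components orthogonal to these columns, together with $P$, do not mix with the gauge multiplets. They are ordinary messengers. Their fermion masses squared $m_{\chi,i}^2$ are the eigenvalues of $\mathcal M\mathcal M^\dagger=\mu^2(1+\zeta^2UU^\dagger)$, and their scalars have $m_{\chi,i}^2\pm D>0$.

**Gauge messengers.** For each $i$ there remain the component $\rho_i$ of $Q$, the component $\bar\rho_i$ along the $i$th column of $\bar\Psi$, and one complex vector multiplet. The vector has

$$m_V^2=\tfrac12g_h^2(x^2+\bar x^2).$$

The gauginos pair with the fermions in $\rho$ and $\bar\rho$ to form two Dirac fermions, with masses squared

$$g_h^2x^2=m_V^2+D,\qquad g_h^2\bar x^2=m_V^2-D.$$

Multiplying these gives $m_V^4=D^2+g_h^4M^2$.

The quadratic scalar potential is

$$\tfrac12g_h^2|x\rho-\bar x\bar\rho^*|^2-D(|\rho|^2-|\bar\rho|^2).$$

By Eq. (B.1), its mass matrix has determinant zero and trace $m_V^2$. One complex scalar is eaten, and the other is degenerate with the vector. The multiplet thus contributes

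$$4h(m_V^2)-2h(m_V^2+D)-2h(m_V^2-D)=-2\Phi(m_V^2).$$

The warm-up model is the case $\bar\Psi=\bar Q$.

In the full model, Eq. (A.3) gives Eq. (3.7). Adding Eqs. (2.2) and (3.4), the logarithms combine into $2\sum_it_i+\text{const}$, which is constant. The remaining terms are Eqs. (3.10) and (3.11).

## Appendix C: Absence of Adjoint Tachyons – All Orders in $D$

Set $a=D^2/w^2$ and $b=D/\mu^2<1$. The conditions (3.9) read

$$b^2\le\frac a{1+a},\qquad q_0\le\frac1{3F}. \tag{C.1}$$

**Step 1: properties of $\chi$.** With $x=r/(1+r)$,

$$\chi'(r)=(1-x)-(1-x)^2\phi'(x),\qquad \phi'(x)=\sum_{j\ge0}\beta_jx^j,\qquad \beta_j=\frac1{(j+2)(2j+3)}.$$

Since $\beta_j\le1/6$, we have $(1-x)\phi'\le1/6$, and so

$$\frac{5}{6(1+r)}\le\chi'(r)\le\frac1{1+r}. \tag{C.2}$$

Expanding in $x$,

$$\chi'=\frac56-\frac{11}{15}x-\sum_{j\ge2}(\beta_j-2\beta_{j-1}+\beta_{j-2})x^j .$$

The sequence $\beta_j$ is convex, so $\chi'$ decreases and $\chi$ is concave.

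**Step 2: a lower bound on $G$.** The function $-2\chi(a(1-q))$ is convex in $q$, so it lies above its tangent at $q_0$. By Eqs. (C.1) and (C.2), the slope of that tangent satisfies

$$\gamma\equiv2a\,\chi'\big(a(1-q_0)\big)\ge\frac53\,\frac a{1+a}\ge\frac53b^2. \tag{C.3}$$

Therefore

$$G(q)-G(q_0)\ge\tilde G(q)-\tilde G(q_0),\qquad \tilde G(q)=\gamma q-\phi(b^2q^2). \tag{C.4}$$

**Step 3: properties of $\tilde G$.** We have $\tilde G(0)=0$. Also $\tilde G$ increases on $[0,1]$, because $\tilde G'\ge\gamma-2b^2\phi'(1)>0$.

Now regard $\tilde G$ as a function of $t$, using $\partial_tq=-q(1-q)$. Then

$$\partial_t^2q^p=p\,q^p(1-q)\,[p-(p+1)q].$$

Since $4k^2c_k\le2/3$ for all $k$,

$$\partial_t^2\phi(b^2q^2)\le q(1-q)^2\,\frac23b^2\sum_{k\ge1}q^{2k-1}=q(1-q)\,\frac{2b^2q}{3(1+q)}.$$

With Eq. (C.3), this gives

$$\partial_t^2\tilde G\ge\gamma\,q(1-q)\Big[1-2q-\frac{2q}{5(1+q)}\Big]. \tag{C.5}$$

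The bracket decreases in $q$ and equals $3/35$ at $q=2/5$. So $\tilde G$ is strictly convex in $t$ wherever $q\le2/5$.

**Step 4: the global minimum.** There are two cases.

*Some $q_i\ge2/5$.* Using $\phi(x)\le x\phi(1)<x/4$,

$$\sum_i\tilde G(q_i)\ge\tilde G(2/5)>\frac25\gamma-\frac{b^2}{25}\ge0.376\,\gamma .$$

On the other hand, $F\tilde G(q_0)\le F\gamma q_0\le\gamma/3$. All such points therefore lie above $U=\mathbf 1$ by a fixed gap.

*Every $q_i<2/5$.* All the $t_i$ lie in the convex region, and their mean is zero. Jensen's inequality gives $\sum_i\tilde G(q_i)\ge F\tilde G(q_0)$, with equality only if every $t_i$ vanishes.

By Eq. (C.4), $V_1$ is minimized exactly when $U^\dagger U=1$.

**Step 5: the mass.** Equation (2.1) gives $\sum_it_i^2=2s^as^a/f_\pi^2$ at leading order, so

$$m_s^2=\frac{D^2}{16\pi^2f_\pi^2}\,\partial_t^2G\big|_{t=0}.$$

The two sides of Eq. (C.4) are tangent at $q_0$, so $\partial_t^2G\ge\partial_t^2\tilde G$ there. Equation (C.5) then gives $m_s^2>0$ for $q_0\le2/5$, that is, for $\zeta^2\ge3/2$. For $q_0\le1/6$ it gives $\partial_t^2G\ge\gamma q_0/2$. Together with Eq. (C.3), this is Eq. (3.12).

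## Appendix D: Absence of Flat Directions – Kinetic Mixing

For $\epsilon\ne0$ the canonical field is $\bar P-\epsilon\bar Q$. Its $F$-term is still $\mu P+\eta SQ$, and the holomorphic constraints (3.6) are unchanged. Appendices A and B therefore apply, with

$$\mathcal M\mathcal M^\dagger=\mu^2\big[1+(\zeta U-\epsilon)(\zeta U-\epsilon)^\dagger\big],$$

$$\mathcal A=\frac{v^4}{\zeta^2}\,U^{\dagger-1}\big[1+(\zeta U-\epsilon)^\dagger(\zeta U-\epsilon)\big]U^{-1}.$$

The ratio $\det\mathcal M\mathcal M^\dagger/\det\mathcal A$ is constant, so lemon-twist remains absent. Equation (3.8) still holds for diagonal $U$, so Eq. (3.13) is unchanged. The potential is

$$V_1=\text{const}-\frac{D^2}{32\pi^2}\Big[\mathrm{Tr}\,\phi\big(D^2(\mathcal M\mathcal M^\dagger)^{-2}\big)+2\,\mathrm{Tr}\,\chi\big(D^2g_h^{-4}\mathcal A^{-1}\big)\Big]. \tag{D.1}$$

**The minimum stays near $SU(F)$.** The kinetic terms at $\epsilon$ and at $0$ agree up to a factor $1+O(\epsilon)$. By the min–max principle, so do the eigenvalues of $\mathcal M\mathcal M^\dagger$ and $\mathcal A$, uniformly in $U$. Both $x\phi'(x)$ and $r\chi'(r)$ are bounded, so $V_1$ changes by $O(\epsilon)$ uniformly on $SL(F,\mathbb C)$.

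At $\epsilon=0$, the first case of Step 4 has a fixed gap, and the second case covers a set with compact closure. Hence $V_1$ is bounded away from its minimum outside any neighborhood of $SU(F)$. For small $\epsilon$, the global minimum lies inside that neighborhood.

**The minimum is at $U=\mathbf 1$.** The Hessian transverse to $SU(F)$ is positive by Step 5. The implicit function theorem then reduces the problem to a smooth function on $SU(F)$, equal to the restriction of $V_1$ up to $O(\epsilon^2)$.

For unitary $U$ with eigenvalues $e^{i\theta_j}$, the eigenvalues of both $\mathcal M\mathcal M^\dagger$ and $\mathcal A$ are proportional to

$$1+\zeta^2+\epsilon^2-2\zeta\epsilon\cos\theta_j .$$

Equation (D.1) is strictly increasing in each of them. The reduced potential is therefore

$$\text{const}-c\,\epsilon\,\mathrm{Re\,Tr}\,U+O(\epsilon^2),\qquad c>0 .$$

The function $-\mathrm{Re\,Tr}\,U$ has a unique, nondegenerate global minimum on $SU(F)$, at $U=\mathbf 1$. So for small $\epsilon>0$ the potential $V_1$ has a unique, nondegenerate global minimum, which is its only stationary point near $\mathbf 1$. The point $U=\mathbf 1$ is stationary by $SU(F)_V$ invariance, so it is that minimum. Expanding Eq. (D.1) in the $\theta_j$ gives Eq. (4.2).
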